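\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oh}{\mathcal{O}}
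\newcommand{\U}{\mathbf{U}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cube}{\mathcal{D}_3}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Finiteness in geometric quadratic Chabauty]{Finiteness and Explicit Bounds in Geometric Quadratic Chabauty over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11D45, 14G05, 14G22}
\keywords{Rational points, geometric quadratic Chabauty, torsors under tori, zero estimates}

\begin{abstract}
\v{C}oupek, Lilienfeldt, Xiao and Yao bound the geometric quadratic Chabauty set of a curve over a number field, provided that certain $\F_p$-algebras are finite dimensional. We dispense with these algebras. If their rank condition holds and the conjugates of the Jacobian share no isogeny factor, then at every prime $p$ the set is covered by an explicit number of slices, each containing at most one rational point. If a single prime lies above $p$, the set is finite, with the same explicit bound. A torsor under a non-split torus gives these results under a weaker rank condition.
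\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Fix a number field $K$ of degree $d$ and unit rank $\delta$. Consider a smooth projective geometrically connected curve $C/K$ of genus $g\ge2$, with a point $b\in C(K)$ and Jacobian $J$. Write
\begin{itemize}
\item $r$ for the rank of $J(K)$, and
\item $\rho$ for the rank of the N\'eron--Severi group of $J$ over $K$.
\end{itemize}
\v{C}oupek, Lilienfeldt, Xiao and Yao \cite{CLXY}, extending work of Edixhoven and Lido \cite{EL}, construct a $\mathbb{G}_m^{\rho-1}$-torsor $\TT$ over the N\'eron model of $J$. They distribute the rational points among finitely many open subschemes $\U$ of a regular model of $C$, and lift the Abel--Jacobi map to maps $\tilde j:\U\to\TT$. Given a prime $p$, the rational points of a residue disk $\U(\oh_{K,p})_u$ then belong to
\[
Z_u:=\{x\in\U(\oh_{K,p})_u : \tilde j(x)\text{ lies in the $p$-adic closure of }\TT(\oh_K)\}.
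\]
Their main theorem concerns curves with
\begin{equation}\label{eq:qc}
r+\delta(\rho-1)\le(g+\rho-2)d.
\end{equation}
It bounds $|Z_u|$ by the dimension of an $\F_p$-algebra $\overline A$, if that dimension happens to be finite. In \cite[\S7.1]{CLXY} they ask when $Z_u$ is finite. They expect that it is enough to add to \eqref{eq:qc} the condition
\begin{equation}\label{eq:hom}
\Hom(J_\sigma,J_{\sigma'})=0\quad\text{whenever }\sigma\ne\sigma':K\hookrightarrow\overline\Q,
\end{equation}
where homomorphisms are taken over $\overline\Q$. Some such condition is needed, because of curves that come from a subfield.

We call a fiber of the projection $C(K\otimes\Q_p)\to C(K_\mathfrak{p})$ a \emph{slice} at the prime $\mathfrak p\mid p$. A slice contains at most one point of $C(K)$.

\begin{theorem}[simplified form]\label{thm:A}
Assume \eqref{eq:qc} and \eqref{eq:hom}. Let $p$ be any prime, and put
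\[
n=(2g+\rho)d,\qquad B=2^{(6n)^{d+3}}.
\]
\begin{itemize}
\item[(a)] Each $Z_u$ is covered by at most $B$ slices. Hence $|C(K)|\le B\sum_\U|\U(\overline{\oh_{K,p}})|$.
\item[(b)] If only one prime of $K$ lies above $p$, then each $Z_u$ is finite and $|Z_u|\le B$.
\end{itemize}
\end{theorem}

Nothing is assumed about $\overline A$, about $p$-adic regulators, or about the fibers of the parametrization used in \cite{CLXY}. The prime may be $2$, ramified, or of bad reduction. Part (b) confirms the expectation above at a set of primes of positive density whenever the Galois group of $K$ contains a $d$-cycle, for instance for all fields of prime degree.

The rank condition can also be weakened. Let $\bar\rho$ be the rank of $\NS(J_{\overline K})$ and $r_2$ the number of complex places of $K$. For a real place $v$, let $\rho_v$ be the rank of the subgroup of $\NS(J_{\overline K})$ fixed by a complex conjugation at $v$.

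\begin{theorem}\label{thm:B}
Define $Z_u$ using the maximal torsor of Section \ref{ss:max}, and put $n=(2g+\bar\rho)d$. Then Theorem \ref{thm:A} holds with \eqref{eq:qc} replaced by
\begin{equation}\label{eq:qcmax}
r\le(g-1)d+(\rho-1)+r_2(\bar\rho-1)+\sum_{v\text{ real}}(\bar\rho-\rho_v).
\end{equation}
\end{theorem}

For comparison, \eqref{eq:qc} says that $r\le(g-1)d+(r_2+1)(\rho-1)$.

\begin{remark}
Both results are cases of Theorem \ref{thm:main}. That theorem does not assume \eqref{eq:hom}, and bounds the part of $Z_u$ outside an exceptional set defined by the geometry of $C$. When several primes lie above $p$, we prove that $Z_u$ itself is finite only under further inequalities on $p$-adic ranks (Corollary \ref{cor:main}). Section \ref{ss:split} shows that what remains of the expectation of \cite{CLXY} includes a problem of Leopoldt type, which we do not solve.
\end{remark}

\subsection{Earlier work}

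\subsubsection{Over $\Q$}
Coleman \cite{Col85} gave an explicit bound for the Chabauty set when $r<g$. For quadratic Chabauty, explicit bounds are due to Balakrishnan and Dogra \cite{BD19} and to Betts \cite{Bet23}, and finiteness for the geometric method is proved in \cite[\S9]{EL}. These arguments concern power series in one variable, and our results are of interest for $d\ge2$. Zehavi \cite{Zeh} has shown that Chabauty--Kim sets over $\Q$ are finite in large depth, with no rank condition. This does not address depth two.

\subsubsection{Over number fields}
Siksek \cite{Sik} applied Chabauty's method to the Weil restriction of $C$, and \cite{BBBM} does the same for quadratic Chabauty. There, as in \cite{CLXY}, finiteness is checked in each example. Lido and Mauri \cite{LM} give a saturation procedure that can succeed when the check modulo $p$ fails.

The closest general result is due to Dogra \cite[Proposition 1.1]{Dog}; see also Hast \cite{Has}. Dogra assumes \eqref{eq:hom} and takes $p$ totally split and of good reduction. He proves that the depth two set in $C(K_\mathfrak p)$ is finite for some $\mathfrak p\mid p$, without a bound on its size. The right side of \eqref{eq:qcmax} exceeds his rank bound by $r_2(\bar\rho-\rho)$. On the other hand, his statement singles out one $\mathfrak p$, while our slices may lie at different primes.

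\subsubsection{Explicit bounds}
Caro and Pasten \cite{CP} proved a bound of Coleman's type for surfaces in abelian varieties of rank at most one. For $C(K)$ alone, Yu, Yuan and Zhou \cite{YYZ} obtain $|C(K)|\le10^{13}g^8(1+3\log g/g)^r$ from height inequalities, which is far smaller than the bound in Theorem \ref{thm:A}(a). Their theorem does not apply to $Z_u$, because the $p$-adic closure of $J(K)$ has infinite rank when $r>0$. What is new here is the control of $Z_u$, the set that the method actually computes.

\subsection{Overview of the proof}

We first find analytic coordinates on the torsor in which the closure of the integral points lies on an algebraic variety $Y$ of bounded degree. Along the curve, these coordinates are iterated integrals. They are a form of local $p$-adic heights; compare \cite{Col91,BMS,DHS}.

Next we bound the number of irreducible components of the preimage of $Y$ in a residue disk. Following Khovanskii \cite{Kho}, we remove the transcendental functions one at a time by a lemma of Rolle type. Complex local estimates of this kind are due to Gabrielov \cite{Gab} and to Binyamini and Novikov \cite{BN}. In residue characteristic $p$, differentiation can shrink a dominant term. We compensate by reducing the radius and arguing as in Borel's growth lemma.

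Finally, the method of Ax \cite{Ax} shows that each component has a constant coordinate. The use of functional transcendence in this subject goes back to \cite{Dog,Has}, and a general theorem is in \cite{BCFN}. We prove the case we need directly.

\subsection{Outline}
Section \ref{s:torsor} introduces the torsors, and Section \ref{s:main} states the precise theorem and derives Theorems \ref{thm:A} and \ref{thm:B}. The three steps above occupy Sections \ref{s:coord}, \ref{s:zeros} and \ref{s:end}. Section \ref{s:questions} describes what is left open.

\subsection{Notation}
\begin{itemize}
\item $j_b:C\to J$ is the Abel--Jacobi map, and $\J$ is the N\'eron model of $J$.
\item $\U$ ranges over the open subschemes of the smooth locus of a fixed regular proper model of $C$ whose fibers over $\oh_K$ are all geometrically irreducible. There are finitely many, and the sets $\U(\oh_K)$ partition $C(K)$ \cite[\S3.3]{CLXY}.
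\item $\oh_{K,p}=\oh_K\otimes\Z_p$, and $\overline{\oh_{K,p}}$ is the product of the residue fields above $p$. A subscript $u\in\U(\overline{\oh_{K,p}})$ selects the points that reduce to $u$.
\item $k=\mathbb{C}_p$, with $|p|=1/p$. A subscript $\sigma$ denotes base change along an embedding $\sigma:K\to k$.
\end{itemize}

\section{Torsors and their integral points}\label{s:torsor}

\subsection{N\'eron valuations}

For $I\subset\{1,2,3\}$ put $x_I=\sum_{i\in I}x_i$. Given a line bundle $L$ on a commutative group scheme, let $\cube L$ be the bundle on its third power with fiber $\bigotimes_IL_{x_I}^{(-1)^{|I|}}$ at $(x_1,x_2,x_3)$. We use the same symbol for the corresponding alternating sum of functions or forms. On an abelian variety, the theorem of the cube gives a unique trivialization $\varsigma$ of $\cube L$ that is the obvious one at the origin.

We recall N\'eron's theorem \cite[Ch.~11]{Lan}. Over a $p$-adic field, there is a continuous real function $v$ on the nonzero rational vectors of $L$ such that $v(ct)=\operatorname{ord}(c)+v(t)$ and $\varsigma$ has valuation zero. This \emph{N\'eron valuation} is unique up to an additive constant, and the differences of its values are rational. Up to constants, it is compatible with tensor products, translations and isomorphisms of the field. If $L$ extends to a bundle $\mathbf L$ on the N\'eron model with $\cube\mathbf L$ trivial, then by uniqueness $v$ is the valuation defined by $\mathbf L$.

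Let $G$ be a torus over $K$ of dimension $s$, with character group $M$ and Galois splitting field $K'$. A $G$-torsor $T\to J$ gives a line bundle $L_\mu$ on $J_{K'}$ for each $\mu\in M$, and a point of $T$ gives a nonzero vector of each $L_\mu$. Put
\[
G(\oh_K):=\Hom(M,\oh_{K'}^\times)^{\Gal(K'/K)},\qquad\delta_G:=\rank G(\oh_K).
\]

\begin{definition}
An \emph{admissible torsor} is a $G$-torsor $T\to J$, together with a lift $\tilde j:C\to T$ of $j_b$, such that $\mu\mapsto[L_\mu]$ embeds $M$ in $\NS(J_{\overline K})$. A subset $\cI\subset T(K)$ is \emph{integral} if, for each $\mu$ and each finite place of $K'$, the N\'eron valuation of $L_\mu$ is constant on $\cI$.
\end{definition}

The factors of the torsor $\TT$ of \cite[\S3]{CLXY} are pull-backs of Grothendieck's biextension on $\J\times\J^{\vee,\circ}$ along maps $(\mathrm{id},\psi)$, where $\psi$ is a homomorphism followed by a translation. Their N\'eron--Severi classes are independent by construction, and the biextension laws trivialize their $\cube$. So $\TT_K$ is admissible and $\TT(\oh_K)$ is integral. In this case $s=\rho-1$ and $\delta_G=\delta(\rho-1)$.

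\begin{lemma}\label{lem:IU}
For every admissible $T$ and every $\U$, the set $\tilde j(\U(\oh_K))$ lies in an integral set $\cI_\U$ determined by the model.
\end{lemma}

\begin{proof}
Work over $K'$ and let $\mu\in M$. The square of $L_\mu$ is the pull-back of the Poincar\'e bundle along a map $(\mathrm{id},\psi)$ of the above kind. A multiple of $\psi$ sends the N\'eron model of $J_{K'}$ into the identity component of that of its dual. Hence some positive power $L_\mu^m$ extends to a bundle $\mathbf L$ with $\cube\mathbf L$ trivial.

The smooth scheme $\U_{\oh_{K'}}$ maps to this N\'eron model, and $\tilde j$ trivializes the pull-back of $\mathbf L$ on the generic fiber. The closed fibers are irreducible, so the divisor of this section is a sum of whole fibers, with multiplicity $n_w$ at the place $w$. Let $\cI_\U$ consist of the $t\in T(K)$ whose image in $L_\mu^m$ has valuation $n_w$ with respect to $\mathbf L$, for all $\mu$ and $w$.
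\end{proof}

\subsection{The maximal torsor}\label{ss:max}

Take $M=\ker(j_b^*:\Pic J_{\overline K}\to\Pic C_{\overline K})$. Since $j_b^*$ is an isomorphism on $\Pic^0$, this Galois module is the kernel of the degree map $\NS(J_{\overline K})\to\Z$, and so has rank $\bar\rho-1$. Represent each $\mu$ by a bundle $L_\mu$ rigidified at $0$. Isomorphisms of rigidified bundles are unique, so the $L_\mu$ define a torsor with a descent datum to $K$. Each $j_b^*L_\mu$ has exactly one trivialization that agrees with the rigidification at $b$, and these define $\tilde j$.

We obtain an admissible torsor, which we call \emph{maximal}. In Theorem \ref{thm:B}, the set $\cI_\U$ takes the place of $\TT(\oh_K)$. The use of the Galois action on $\NS(J_{\overline K})$ is due to Balakrishnan and Dogra \cite{BD21}; see also the quadratic Albanese variety of Betts \cite{Bet25}.

\section{The main theorem}\label{s:main}

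Fix an admissible torsor $T$, an integral set $\cI$, a prime $p$ and a residue disk $\U(\oh_{K,p})_u$. From now on $Z_u$ is the set of $x$ in this disk such that $\tilde j(x)$ lies in the closure of $\cI$ in $T(K\otimes\Q_p)$. Put
\[
n=(2g+s+1)d,\qquad B=2^{(6n)^{d+3}}.
\]

\begin{notation}
Let $\Pi$ be a nonempty set of primes of $K$ above $p$.
\begin{itemize}
\item $\Sigma_\Pi$ is the set of embeddings $K\to k$ that induce a prime of $\Pi$, and $d_\Pi=|\Sigma_\Pi|$.
\item $r_\Pi$ and $\delta_\Pi$ are the dimensions of the kernels of the logarithm maps
\[
J(K)\otimes\Q_p\to\prod_{\mathfrak p\mid p,\ \mathfrak p\notin\Pi}\Lie J_{K_\mathfrak p},\qquad
G(\oh_K)\otimes\Q_p\to\prod_{\mathfrak p\mid p,\ \mathfrak p\notin\Pi}\Lie G_{K_\mathfrak p}.
\]
If $\Pi$ contains all primes above $p$, then $(d_\Pi,r_\Pi,\delta_\Pi)=(d,r,\delta_G)$.
\item $X_\Pi=\prod_{\sigma\in\Sigma_\Pi}C_\sigma$. Its \emph{exceptional set} $\cE_\Pi$ is the union of the irreducible closed subvarieties that surject onto every factor and lie in a translate of a proper abelian subvariety of $\prod_{\sigma\in\Sigma_\Pi}J_\sigma$.
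\end{itemize}
\end{notation}

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:qcPi}
r_\Pi+\delta_\Pi\le(g+s-1)d_\Pi.
\end{equation}
Let $Z\subset Z_u$ be a set of points that agree with one another at every prime above $p$ outside $\Pi$. Then the points of $Z$ whose image in $X_\Pi$ is not in $\cE_\Pi$ are covered by at most $B$ slices at primes of $\Pi$.
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \eqref{eq:hom}.
\begin{itemize}
\item[(a)] If $r+\delta_G\le(g+s-1)d$, then $Z_u$ is covered by at most $B$ slices.
\item[(b)] If \eqref{eq:qcPi} holds for every nonempty $\Pi$, then $|Z_u|\le B^h$, where $h$ is the number of primes above $p$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that a translate of an abelian subvariety contains a variety surjecting onto every $C_\sigma$. Then the abelian subvariety surjects onto every $J_\sigma$. By \eqref{eq:hom} and Poincar\'e reducibility, it is the whole product. So all the sets $\cE_\Pi$ are empty.

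For (a), take $\Pi$ to be the set of all primes above $p$. For (b), apply the theorem again to the intersection of $Z_u$ with each slice found, after removing the prime of that slice from $\Pi$. After $h$ steps every component of the point is fixed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A} is the corollary for $\TT_K$ and $\cI=\TT(\oh_K)$. For a general torus, the equivariant form of Dirichlet's unit theorem gives
\[
\delta_G=\sum_{v\mid\infty}\rank M^{\Gal(\overline K_v/K_v)}-\rank M^{\Gal(\overline K/K)}.
\]
For the maximal torsor this equals $\sum_{v\text{ real}}(\rho_v-1)+r_2(\bar\rho-1)-(\rho-1)$, and $s=\bar\rho-1$. The inequality in part (a) of the corollary is then \eqref{eq:qcmax}. Lemma \ref{lem:IU} shows that the sets $Z_u$ contain all rational points.
\end{proof}

\section{Coordinates on the torsor}\label{s:coord}

Let $\Pi$ and $Z\neq\emptyset$ be as in Theorem \ref{thm:main}. For each $\sigma$, let $D_\sigma\subset C_\sigma^{\rm an}$ be the analytic residue disk of $u$. A local parameter on $\U$ identifies it with the open unit disk. Choose a point $Q_\sigma\in C_\sigma(k)$ outside $D_\sigma$. This section proves the following statement.

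\begin{proposition}\label{prop:coord}
For each $\sigma$, and for $1\le i\le2g$ and $1\le l\le s$, there are analytic functions $a_{\sigma i},h_{\sigma l}$ on $D_\sigma$, forms $\omega_{\sigma i},\xi_{\sigma l}\in H^0(C_\sigma,\Omega^1(2gQ_\sigma))$ and antisymmetric matrices $c^{\sigma l}$ over $k$ with the following properties.
\begin{enumerate}
\item We have $\dd a_{\sigma i}=\omega_{\sigma i}$ and $\dd h_{\sigma l}=\xi_{\sigma l}-\sum_{i,i'}c^{\sigma l}_{ii'}a_{\sigma i}\omega_{\sigma i'}$.
\item For each $\sigma$, the $\omega_{\sigma i}$ give a basis of $H^1_\dR(C_\sigma)$, and the $c^{\sigma l}$ are linearly independent.
\item Let $N=(2g+s)d_\Pi$. The map $f=(a_{\sigma i},h_{\sigma l})_{\sigma\in\Sigma_\Pi}$ sends $Z$ into an irreducible closed subvariety $Y\subset\mathbb A^N_k$ with
\[
\dim Y\le r_\Pi+\delta_\Pi+gd_\Pi,\qquad\deg Y\le2^N.
\]
\end{enumerate}
\end{proposition}

Since $Z\neq\emptyset$, some point of $\cI$ lies above a point $x_0\in J(K)$ that reduces to $j_b(u)$. After translating by $x_0$, we may assume that $\cI$ has a point above $0$, and that $\tilde j$ lifts $j=j_b-x_0$, where $j(u)=0$. Extend each $\sigma$ to $K'$ and fix a basis $\mu_1,\dots,\mu_s$ of $M$. On $k^\times$ we use the $p$-adic logarithm $\log_p$ with $\log_pp=0$.

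\subsection{A logarithm on a line bundle}

Fix $\sigma$ and $l$, drop them from the notation, and write $L$ for $L_{\mu_l}$ on $J=J_\sigma$. Let
\[
0\to V\to E\xrightarrow{\ \pi\ }J\to0
\]
be the universal vector extension. We use the following facts \cite{MM,Bri}.
\begin{itemize}
\item The coordinates of the class of $E$ in $H^1(J,\oh)\otimes V$ form a basis of $H^1(J,\oh)$.
\item Regular functions on $E$ are constant. Hence regular forms on powers of $E$ are invariant.
\item The map $\pi^*$ is an isomorphism on de Rham cohomology, and a basis $\varpi_1,\dots,\varpi_{2g}$ of invariant $1$-forms gives a basis of $H^1_\dR(E)$.
\end{itemize}

Cover $J$ by affine open sets carrying sections $\iota_\alpha$ of $\pi$ and generators $\mathfrak s_\alpha$ of $L$. By the first fact, there are a linear map $\Theta:V\to H^0(J,\Omega^1)$ and regular forms $\eta_\alpha$ such that
\[
\dd\log(\mathfrak s_{\alpha'}/\mathfrak s_\alpha)=\Theta(\iota_{\alpha'}-\iota_\alpha)+\eta_{\alpha'}-\eta_\alpha.
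\]
Writing $e$ for the variable point of $E$, we can therefore define a connection on $\pi^*L$ by
\begin{equation}\label{eq:conn}
\nabla\mathfrak s_\alpha=\big(\eta_\alpha-\Theta(e-\iota_\alpha\pi e)\big)\mathfrak s_\alpha.
\end{equation}
Its curvature is $\sum c_{ii'}\varpi_i\wedge\varpi_{i'}$ for a constant antisymmetric matrix $c$, and represents $\pm\pi^*c_1(L)$. The space $\NS(J)\otimes k$ injects into $H^2_\dR(J)$, so the matrices $c$ attached to $\mu_1,\dots,\mu_s$ are independent.

Let $\mathbb J\subset J^{\rm an}$ be the kernel of reduction of $\J$, which is an open polydisk. The bundle $L$ extends to the regular scheme $\J_{\oh_{K'}}$, so it has a generator $\mathfrak s$ on $\mathbb J$. The group $\mathbb E=\pi^{-1}\mathbb J$ is isomorphic to $\mathbb J\times V$ as a space, because $\mathbb J$ lies in an affine open subset of $J$. Closed analytic $1$-forms on $\mathbb E$ thus have primitives, unique up to constants.

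Let $A_i$ be the primitive of $\varpi_i$ that vanishes at $0$. Then $(A_i)_i$ is the logarithm of $\mathbb E$, and is a homomorphism. Write $\nabla\mathfrak s=\vartheta\mathfrak s$, and choose a primitive $\theta$ of the closed form $\vartheta-\sum c_{ii'}A_i\varpi_{i'}$. For $e\in\mathbb E(k)$ and a nonzero $t\in L_{\pi e}$, set
\[
\lambda(e,t)=\log_p\big(t/\mathfrak s(\pi e)\big)+\theta(e).
\]

\begin{lemma}\label{lem:cube}
Let $e_1,e_2,e_3\in\mathbb E(k)$, and let $t_I\in L_{\pi e_I}$ be nonzero vectors with $\bigotimes_It_I^{(-1)^{|I|}}=\varepsilon\varsigma$, where $\varepsilon\in k^\times$. Then
\[
\sum_I(-1)^{|I|}\lambda(e_I,t_I)=\log_p\varepsilon.
\]
\end{lemma}

\begin{proof}
The form $\nabla\varsigma/\varsigma$ on $E^3$ is invariant. On each face $e_i=0$, the factors of $\cube\pi^*L$ cancel in pairs together with their connections, and $\varsigma$ becomes a constant. So this form vanishes on the three faces, and hence is zero.

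On $\mathbb J^3$ write $\varsigma=\phi\,\cube\mathfrak s$. The function $\phi$ is invertible and $\phi(0)=1$, so $|\phi-1|<1$ and $\log_p\phi$ is analytic. From $\nabla\varsigma=0$ we get $\dd\log_p\phi+\cube\vartheta=0$. Bilinearity gives $\cube(A_i\varpi_{i'})=0$. Thus $\log_p\phi+\cube\theta$ is constant, and it vanishes at the origin. The sum in the lemma is $\log_p\varepsilon+\log_p\phi+\cube\theta$.
\end{proof}

\subsection{Restriction to the curve}

Since $H^1(C,\oh((2g-1)Q))=0$, the map $j$ lifts to $\iota:C\setminus\{Q\}\to E$ in such a way that, near $Q$, the $V$-valued function $\iota-\iota_\alpha j$ has a pole of order at most $2g-1$. The forms $\omega_i=\iota^*\varpi_i$ then have poles of order at most $2g$. They give a basis of $H^1_\dR(C\setminus\{Q\})=H^1_\dR(C)$, since $\pi\iota=j$.

View $\tilde j$ as a generator of $j^*L$ on $C$, and put $\xi=(\iota^*\nabla)\tilde j/\tilde j$. By \eqref{eq:conn}, its pole at $Q$ has order at most $2g-1$. The functions
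\[
a_i(x)=A_i(\iota x),\qquad h(x)=\lambda(\iota x,\tilde jx)
\]
are analytic on $D$, and $\dd h=\xi-\sum c_{ii'}a_i\omega_{i'}$. This proves parts (1) and (2) of Proposition \ref{prop:coord}.

\subsection{The closure of an integral set}

We now use all $\sigma$ and $l$ at once, so that $A$ takes values in $k^{2gd}$ and $\lambda$ in $k^{sd}$. Let $\cU\subset k^{sd}$ be the $k$-span of the vectors $(\log_p\sigma\mu_l(\varepsilon))_{\sigma,l}$ with $\varepsilon\in G(\oh_K)$. Let $\Gamma\subset J(K)$ be the kernel of reduction at all primes above $p$. It has finite index.

Normalize the N\'eron valuations to vanish on $\cI$. For $x\in\Gamma$, push out the $G(K')$-torsor $T_x(K')$ to an affine space under $G(K')\otimes\Q$. The valuations give a Galois-equivariant affine map from this space to $\Hom(M,\bigoplus_w\Q)$, where $w$ runs over the finite places of $K'$. This map is onto, because the class group of $K'$ is finite. Let $\cI_x$ be the set of Galois-invariant elements with valuation zero. It is nonempty, by averaging, and so it is a torsor under $G(\oh_K)\otimes\Q$. The points of $\cI$ above $x$ map to $\cI_x$.

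Let $\widetilde\Gamma$ be the group of pairs $\gamma=(x,e)$, with $x\in\Gamma$ and $e\in\prod_\sigma\mathbb E_\sigma(k)$ above $x$. It is an extension of $\Gamma$ by the divisible group $\mathbb V=\prod_\sigma V_\sigma(k)$, so we may write $\widetilde\Gamma=\Gamma\oplus\mathbb V$. The class
\[
q(\gamma)=\lambda(e,t)\bmod\cU\qquad(t\in\cI_x)
\]
does not depend on $t$. The section $\varsigma$ is Galois-invariant and has valuation zero everywhere. An alternating product of elements of the sets $\cI_{x_I}$ therefore differs from $\varsigma$ by an element of $G(\oh_K)\otimes\Q$. Lemma \ref{lem:cube} now gives $\cube q=0$.

It follows that $\langle\gamma,\gamma'\rangle=q(\gamma+\gamma')-q(\gamma)-q(\gamma')+q(0)$ is biadditive, and that $q(\gamma)-q(0)-\frac12\langle\gamma,\gamma\rangle$ is additive. These maps are analytic in the variables from $\mathbb V$, hence $k$-linear in them. So $q$ is induced by a polynomial map of degree at most two on
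\[
\mathbb W=(\Gamma\otimes k)\oplus\mathbb V.
\]
We lift it to such a map $q:\mathbb W\to k^{sd}$. In the same way, $A$ is induced by a linear map on $\mathbb W$, which is injective on $\mathbb V$.

Let $x\in Z$. Choose $t_\nu\in\cI$ tending to $\tilde j(x)$. For large $\nu$ they lie above points $x_\nu\in\Gamma$, and we can choose $\gamma_\nu=(x_\nu,e_\nu)\in\widetilde\Gamma$ with $e_\nu\to\iota(x)$. Along a subsequence, $x_\nu$ converges in the compact group $\Gamma\otimes\Z_p$. Since $A(\gamma_\nu)$ converges, $\gamma_\nu$ then has a limit $\gamma\in\mathbb W$. By continuity,
\begin{equation}\label{eq:param}
a(x)=A(\gamma),\qquad h(x)-q(\gamma)\in\cU.
\end{equation}

The coordinates of $a(x)$ and $h(x)$ indexed by $\sigma\notin\Sigma_\Pi$ do not depend on $x\in Z$. So $\gamma$ lies in a fixed affine subspace $\mathbb W_\Pi$ of dimension $r_\Pi+gd_\Pi$. Write $\cU=\cU_\Pi\oplus\cU'$, where $\cU_\Pi$ consists of the vectors supported on $\Sigma_\Pi$. Then $\dim\cU_\Pi\le\delta_\Pi$. The $\cU'$-component of $h(x)-q(\gamma)$ is a linear function of its coordinates outside $\Sigma_\Pi$, so it is a fixed polynomial of degree at most two in $\gamma$.

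By \eqref{eq:param}, the set $f(Z)$ thus lies in the image of a polynomial map $\mathbb W_\Pi\times\cU_\Pi\to\mathbb A^N$ of degree at most two. Let $Y$ be the Zariski closure of this image. Restricting the map to a general affine subspace of dimension $\dim Y$ and applying B\'ezout's theorem gives $\deg Y\le2^{\dim Y}\le2^N$. This completes the proof of Proposition \ref{prop:coord}. \qed

\section{Counting components in a residue disk}\label{s:zeros}

In this section $\log$ is the real logarithm, and $|i|_\infty$ is the usual absolute value of an integer. Note that $|i|\ge1/|i|_\infty$ for $i\ne0$.

\subsection{A lemma of Rolle type}

Let $W$ be a smooth affinoid curve over $k$, possibly disconnected, and let $F$ be a meromorphic function on $W$. The \emph{valency} of $F$ on an open subset of $W(k)$ is the supremum, over $c\in k$, of the number of simple zeros of $F-c$ in that subset. An isolated zero of order $i$ splits into $i$ simple zeros when $c$ moves slightly, and a pole of order $i$ produces $i$ simple zeros for large $c$. So the valency also bounds the number of isolated zeros of $F-c$, and the number of poles of $F$, with multiplicities. It does not change if finitely many $c$ are omitted.

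\begin{lemma}\label{lem:rolle}
Let $\ell$ be a finite map of degree at most $\nu$ from $W$ to the closed unit disk. Suppose that $F'=\dd F/\dd\ell$ has valency at most $m$ on $W$, where $m\ge1$. Then, for $0<\epsilon\le1$, the valency of $F$ on $\{|\ell|\le\exp(-\epsilon)\}$ is at most $22\,\nu^5m/\epsilon^2$.
\end{lemma}

\begin{proof}
We may discard the components on which $F$ is constant, and assume that $\deg\ell=\nu$. Let $v(t)$ be the valency of $F$ on $\{|\ell|\le\exp(-t)\}$.

First, $v(0)$ is finite. Indeed, write $F=F_1/F_2$ with $F_1,F_2\in\oh(W)$. The norms of the functions $F_1-cF_2$ are nonzero and lie in a finite dimensional subspace of $k\langle\ell\rangle$. Series with distinct Weierstrass degrees are linearly independent, so these norms have a bounded number of zeros.

Put $\cG=\log|k^\times|=\Q\log p$. Let $H$ be a meromorphic function that is nonzero on every component. For $\tau<0$, consider the roots of the characteristic polynomial of $H$ over the fraction field of $k\langle\ell\rangle$, equipped with the Gauss norm of radius $\exp(\tau)$. Let
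\[
\phi_1^H(\tau)\le\dots\le\phi_\nu^H(\tau)
\]
be the logarithms of their absolute values. These are the numbers $\log|H(x)|$, for the Berkovich points $x$ above that Gauss norm. The Newton polygon shows that each $\phi^H_i$ is continuous and piecewise affine, with rational slopes and with constant terms in $\cG$. For $\tau\notin\cG$, the slope of $\sum_i\phi_i^H$ is the number of zeros minus the number of poles of $H$ in $\{|\ell|\le\exp(\tau)\}$.

Suppose that $\tau\notin\cG$. Then each such $x$ is of type $3$, so it has a basis of neighborhoods that are open annuli with $x$ on their skeleton (see \cite[\S3.6]{Ber} and \cite{BPR}). Let $w$ be a coordinate on one of them. On a small enough annulus, the Laurent series of $H$ has a single dominant term, with exponent $i(H)$ say. If $i(H)\ne0$, then $H$ takes each of its values there $|i(H)|_\infty$ times, and
\begin{equation}\label{eq:deriv}
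|H(x)|/|i(H)|_\infty\le|w\,\dd H/\dd w|(x)\le|H(x)|.
\end{equation}
In particular $1\le|i(\ell)|_\infty\le\nu$ and $|i(F')|_\infty\le m$. Moreover,
\begin{equation}\label{eq:cong}
\log|H(x)|\equiv\frac{i(H)}{i(\ell)}\,\tau\pmod\cG.
\end{equation}
As $\tau\notin\cG$, every slope of $\phi_i^H$ at $\tau$ is one of the ratios $i(H)/i(\ell)$. Hence the functions $\phi_i^{F'}$ are $m$-Lipschitz.

Fix $0<t\le\epsilon$ with $v(t)\ge1$, put $H=F-c$, and let $\tau$ range over $(-t,-t/2)$. If $\log|H(x)|\notin\cG$, then $\tau\notin\cG$, and $1\le|i(H)|_\infty\le v(t/2)$ by \eqref{eq:cong}. Applying \eqref{eq:deriv} to $H$ and to $\ell$ gives
\[
-\log\nu\le\log|H(x)|-\big(\tau+\log|F'(x)|\big)\le\log v(t/2).
\]
So the range of $\phi_i^H$, apart from the countable set $\cG$, is covered by $\nu$ intervals of length at most $(m+1)t/2+\log(\nu v(t/2))$. Each of these ranges is an interval. The increase of $\sum_i\phi_i^H$ over $(-t,-t/2)$ is therefore at most $\nu^2$ times that length.

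Each pole of $F$ is a pole of $F'$ of higher order, so $F$ has at most $m$ poles. Comparing the increase with the slope, and using $\log y\le\sqrt y$, we obtain
\[
v(t)\le m+\nu^2(m+1)+\frac{2\nu^2}{t}\sqrt{\nu\,v(t/2)}.
\]
This also holds if $v(t)=0$. Let $S=\sup_{0<t\le\epsilon}t^2v(t)$, which is finite. Then $v(t/2)\le4S/t^2$, so
\[
S\le3\nu^2m+4\nu^{5/2}\sqrt S\le3\nu^2m+S/2+8\nu^5.
\]
Hence $\epsilon^2v(\epsilon)\le S\le22\nu^5m$.
\end{proof}

\subsection{The zero estimate}

For the rest of this section, $(C_\sigma,D_\sigma,Q_\sigma)$ is any family of $d\ge1$ triples as in Section \ref{s:coord}. For $R<1$ in $|k^\times|$, let $D(R)\subset\prod_\sigma D_\sigma$ be the closed polydisk of radius $R$. Let $f_1,\dots,f_N$, with $N\ge1$, be analytic functions on $\prod_\sigma D_\sigma$ such that
\begin{equation}\label{eq:chain}
\dd f_j=\eta_{j0}+\sum_{i<j}f_i\,\eta_{ji},\qquad\eta_{ji}\in\bigoplus_\sigma H^0(C_\sigma,\Omega^1(2gQ_\sigma)).
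\end{equation}
Put $n=d+N$. Let $\cR_\beta$ be the space of polynomials of degree at most $\beta$ in $y_1,\dots,y_N$ with coefficients in $\bigotimes_\sigma H^0(C_\sigma,\oh(4g\beta Q_\sigma))$. Fix an integer $\beta\ge1$ and set
\[
\mathsf b=g^d\beta^n(4n)^{n^2}.
\]

\begin{proposition}\label{prop:zeros}
For every subset $\mathcal P\subset\cR_\beta$, the analytic set
\[
\cV=\{z\in D(p^{-1/d}):P(z,f(z))=0\text{ for all }P\in\mathcal P\}
\]
has at most $2\,\mathsf b^{(6N+1)^d}$ irreducible components.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:noether}
Let $W$ be a reduced affinoid of pure dimension $e$ that is finite over $D(R)$. There are $\ell_1,\dots,\ell_e\in\cR_1$, not involving $y$, that define a finite map from $W$ to the closed unit polydisk and satisfy $|\ell_i|\le R'/R$ on $D(R')$ for all $R'\le R$.
\end{lemma}

\begin{proof}
Choose a nonconstant $x_\sigma\in H^0(C_\sigma,\oh(4gQ_\sigma))$ that vanishes at the center of $D_\sigma$ and has supremum $1$ on the disk of radius $R$. It maps that disk finitely onto the unit disk, and $|x_\sigma|\le R'/R$ on the disk of radius $R'$. A map of affinoids is finite if and only if its reduction is finite \cite[6.3.5, Theorem 1]{BGR}. By Noether normalization over the infinite residue field, suitable linear combinations of the $x_\sigma$ with integral coefficients have the required properties.
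\end{proof}

For $0\le j\le N$, put
\[
\beta_j=(2n)^{N-j}\beta,\qquad R_j=p^{-(j+1)/(d(N+1))}.
\]
Then $R_N=p^{-1/d}$, and $R_j/R_{j-1}\le\exp(-\epsilon)$ for $\epsilon=1/(2n^2)$. Write $F_i=y_i-f_i(z)$. For $0\le e\le d$, a \emph{system of type $(j,e)$} is a tuple
\[
(F_1,\dots,F_j,P_{j+1},\dots,P_n),\qquad P_i\in\cR_{\beta_j},
\]
in which at least $d-e$ of the $P_i$ do not involve $y$. A \emph{solution} is a common zero in $D(R_j)\times k^N$ at which the $n$ differentials are independent.

\begin{lemma}\label{lem:induction}
A system of type $(j,e)$ has at most $\mathsf b^{(6j+1)^e}$ solutions.
\end{lemma}

\begin{proof}
If $j=0$, B\'ezout's theorem on $\prod_\sigma C_\sigma\times\mathbb P^N$ gives at most $\beta_0^n(4g)^dn!/N!\le\mathsf b$ solutions. If $e=0$, the equations without $y$ leave at most $d!\,(4g\beta_j)^d$ values of $z$, and each of these leaves at most $\beta_j^N$ values of $y$. The product is again at most $\mathsf b$.

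Let $j,e\ge1$. By induction, systems of types $(j-1,e-1)$ and $(j-1,e)$ have at most
\[
\nu=\mathsf b^{(6j-5)^{e-1}}\qquad\text{and}\qquad m=\mathsf b^{(6j-5)^e}
\]
solutions respectively. Let $\Xi$ be a finite set of solutions of the given system. The $n-1$ equations other than $F_j$ define a closed subscheme of $\Spec\oh(D(R_{j-1}))[y]$ that is regular of dimension one at the points of $\Xi$. Consider its irreducible components through these points. By the dimension formula, each is either \emph{vertical}, meaning an algebraic curve on which $z$ is constant, or generically finite over an analytic curve in $D(R_{j-1})$. The $n-1$ differentials are independent at all but finitely many points of these components.

On a vertical component, $F_j$ differs from $y_j$ by a constant. So the number of points of $\Xi$ on vertical components is at most the sum of the degrees of $y_j$ on them. Replacing $F_j$ by $y_j-c$, for general $c$, gives a system of type $(j-1,e)$ with at least that many solutions. The vertical components thus contain at most $m$ points of $\Xi$.

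For each other component, normalize the analytic curve below it in the function field of the component. Let $W$ be the disjoint union of these normalizations. It is a smooth affinoid curve, finite over $D(R_{j-1})$, on which the $y_i$ are meromorphic. It agrees with the non-vertical components outside finite sets, and the remaining points of $\Xi$ are simple zeros of $F_j$ on $W$.

Choose $\ell$ on $W$ by Lemma \ref{lem:noether}. Then $|\ell|\le\exp(-\epsilon)$ on $\Xi$. Replacing $F_j$ by $\ell-c$, for general $c$ in the unit disk, gives a system of type $(j-1,e-1)$. Hence $\deg\ell\le\nu$.

We now bound the valency of $\dd F_j/\dd\ell$. Line bundles of degree $2g$ have no base points. So each $C_\sigma$ has a vector field $\partial_\sigma$, regular except for a pole of order at most $4g-2$ at $Q_\sigma$, that does not vanish on the image of $\Xi$. For a function $H$, let $\Delta(H)$ be the Jacobian determinant of the system with $H$ in place of $F_j$, taken with respect to the $\partial_\sigma$ and the $\partial/\partial y_i$. Then $\Delta(\ell)$ is nonzero on every component of $W$, and
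\[
\dd F_j/\dd\ell=\Delta(F_j)/\Delta(\ell)\quad\text{on }W.
\]
By \eqref{eq:chain}, the only transcendental functions in these determinants are $f_1,\dots,f_{j-1}$. On $W$ they equal $y_1,\dots,y_{j-1}$. After this substitution all entries lie in $\cR_{2\beta_j}$, so both determinants lie in $\cR_{\beta_{j-1}}$. For all but finitely many $c$, the simple zeros of $\dd F_j/\dd\ell-c$ on $W$ are solutions of the system with $\Delta(F_j)-c\Delta(\ell)$ in place of $F_j$. That system has type $(j-1,e)$, so the valency is at most $m$.

Apply Lemma \ref{lem:rolle}. Since $23/\epsilon^2=92n^4\le\mathsf b$, we find
\[
|\Xi|\le m+22\nu^5m/\epsilon^2\le\mathsf b\,\nu^5m.
\]
Finally, $1+5(6j-5)^{e-1}+(6j-5)^e\le(6j+1)^e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zeros}]
Let $\cV_e$ be the union of the components of dimension $e$, and choose $\ell=(\ell_1,\dots,\ell_e)$ for it by Lemma \ref{lem:noether}. Each of these components surjects onto the unit polydisk. The points of $\cV_e$ that lie on two components of $\cV$ form a set of smaller dimension. For general $c$, we can therefore choose on each component of $\cV_e$ an isolated point of $\cV\cap\{\ell=c\}$, and these points are distinct.

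The set $\{\ell=c\}$ has dimension $d-e$, since the $\ell_i$ are independent linear forms in the $x_\sigma$. Cut it successively by $d-e$ general linear combinations $P_i$ of elements of $\mathcal P$. The chosen points are then isolated zeros of
\[
\Phi=\big(\ell-c,\ P_1(z,f(z)),\dots,P_{d-e}(z,f(z))\big):D(p^{-1/d})\to\mathbb A^d.
\]
Near an isolated zero, $\Phi$ is finite and surjective onto a neighborhood of $0$. It is generically \'etale there, as $k$ has characteristic zero. So for a general small $c'$, the map $\Phi-c'$ has a nondegenerate zero near each chosen point.

These zeros give distinct solutions $(z,f(z))$ of a system of type $(N,d-e)$. By Lemma \ref{lem:induction}, $\cV_e$ has at most $\mathsf b^{(6N+1)^{d-e}}$ components. Summing over $e$ gives the result.
\end{proof}

\section{Bounding the intersection}\label{s:end}

We return to the functions $f=(a_{\sigma i},h_{\sigma l})_{\sigma\in\Sigma_\Pi}$ of Proposition \ref{prop:coord}, with $N=(2g+s)d_\Pi$.

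\begin{proposition}\label{prop:ax}
Let $\cW$ be an irreducible reduced analytic subset of a closed polydisk in $\prod_{\sigma\in\Sigma_\Pi}D_\sigma$. Suppose that no projection $\cW\to C_\sigma$ is constant and that $\cW\not\subset\cE_\Pi$. Then the field $\mathcal F$ generated over $k$ by the restrictions to $\cW$ of $f$ and of the fields $k(C_\sigma)$ has transcendence degree at least $N+1$.
\end{proposition}

\begin{proof}
Completion at a smooth point of $\cW$ embeds $\mathcal F$ in the fraction field $\mathcal M$ of a power series ring over $k$. Let $\partial$ range over the partial derivatives of $\mathcal M$. Their common field of constants is $k$. Consider the following $N$ K\"ahler differentials in $\Omega^1_{\mathcal F/k}\otimes\mathcal M\subset\Omega^1_{\mathcal M/k}$:
\[
\alpha_{\sigma i}=\dd a_{\sigma i}-\omega_{\sigma i},\qquad
\gamma_{\sigma l}=\dd h_{\sigma l}-\xi_{\sigma l}+\sum_{i,i'}c^{\sigma l}_{ii'}\big(a_{\sigma i}\omega_{\sigma i'}+a_{\sigma i'}\alpha_{\sigma i}\big).
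\]
By Proposition \ref{prop:coord}(1), contraction with each $\partial$ kills them. Since $2$-forms on a curve vanish,
\begin{equation}\label{eq:structure}
\dd\alpha_{\sigma i}=0,\qquad\dd\gamma_{\sigma l}=-\sum_{i,i'}c^{\sigma l}_{ii'}\,\alpha_{\sigma i}\wedge\alpha_{\sigma i'}.
\end{equation}
By Cartan's formula, the Lie derivative along each $\partial$ kills all $N$ forms. Apply these Lie derivatives to a shortest linear relation, normalized to have a coefficient equal to $1$. This shows that any subfamily which is dependent over $\mathcal M$ is dependent over $k$.

Suppose that the $\alpha_{\sigma i}$ are dependent. Then a nontrivial $k$-linear combination of the $\omega_{\sigma i}$ is the differential of an element of $\mathcal F$. Choose a smooth projective model $X'$ of $\mathcal F$ that maps to $X_\Pi$. Restriction to a dense open subset is injective on $H^1_\dR(X')$. By Proposition \ref{prop:coord}(2), a nonzero class of $H^1_\dR(\prod J_\sigma)$ therefore pulls back to zero on $X'$. So the Albanese variety of $X'$ does not surject onto $\prod J_\sigma$. The image of $X'$ in $X_\Pi$ contains $\cW$ and surjects onto every factor. It follows that $\cW\subset\cE_\Pi$, a contradiction.

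The $\alpha_{\sigma i}$ are thus independent over $\mathcal M$. Given a $k$-linear relation among all $N$ forms, apply $\dd$ to it. By \eqref{eq:structure} and the independence of the matrices $c^{\sigma l}$, the coefficients of the $\gamma_{\sigma l}$ vanish. Hence all coefficients vanish, and the $N$ forms are independent over $\mathcal M$. They lie in the subspace of $\Omega^1_{\mathcal F/k}\otimes\mathcal M$ killed by every $\partial$, which is a proper subspace because $\mathcal F\ne k$. So $\trdeg_k\mathcal F\ge N+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $Z\neq\emptyset$. Let $Y$ be as in Proposition \ref{prop:coord}, and let $\cV$ be the preimage of $Y$ under $f$ in the closed polydisk of radius $p^{-1/d_\Pi}$. Every prime of $\Pi$ has ramification index at most $d_\Pi$, so $Z$ maps into $\cV$.

As a set, $Y$ is cut out by polynomials of degree at most $\deg Y\le2^N$. The functions $f$ satisfy \eqref{eq:chain} once the $a_{\sigma i}$ are listed first. So Proposition \ref{prop:zeros} applies, with $\beta=2^N$ and with $d_\Pi$ and $n'=d_\Pi+N$ in place of $d$ and $n$. Here $5\le n'\le n$ and $g\le2^{n'}$, so
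\[
\mathsf b\le(8n')^{n'^2}\le2^{2n^3}.
\]
The number of irreducible components of $\cV$ is therefore at most $2^{1+2n^3(6n)^d}\le B$.

Let $\cW$ be one of them, and suppose that no projection $\cW\to C_\sigma$ is constant. As $f(\cW)\subset Y$, condition \eqref{eq:qcPi} gives
\[
\trdeg_k\mathcal F\le d_\Pi+\dim Y\le d_\Pi+(g+s-1)d_\Pi+gd_\Pi=N.
\]
Proposition \ref{prop:ax} then forces $\cW\subset\cE_\Pi$. Every component not contained in $\cE_\Pi$ thus has a constant projection to some $C_\sigma$. If $\sigma$ induces the prime $\mathfrak p$, then $C(K_\mathfrak p)\to C_\sigma(k)$ is injective. The points of $Z$ on that component therefore lie in one slice at $\mathfrak p$.
\end{proof}

\section{Discussion and questions}\label{s:questions}

\subsection{Several primes above $p$}\label{ss:split}

The inequalities in Corollary \ref{cor:main}(b) are lower bounds for the ranks of matrices of $p$-adic logarithms. When they hold, they can be certified at finite precision from generators of $J(K)$ and $G(\oh_K)$. Some information of this kind is needed for finiteness, even in the simplest case.

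\begin{proposition}
Let $d=2$ and $\rho=1$, assume \eqref{eq:qc} and \eqref{eq:hom}, and let $p$ split in $K$. Then one of the sets $Z_u$ of Theorem \ref{thm:A} is infinite if and only if the closure of $J(K)$ in $J(K\otimes\Q_p)$ contains an open subgroup of $J(K_\mathfrak p)\times\{0\}$ for one of the two primes $\mathfrak p\mid p$.
\end{proposition}

\begin{proof}
Here $\TT=\J$. If the closure contains such a subgroup, then the points $(x,b)$, with $x\in C(K_\mathfrak p)$ close to $b$, all lie in one $Z_u$.

Conversely, if $Z_u$ is infinite, then by Theorem \ref{thm:A} infinitely many of its points lie in one slice. Let $\mathfrak p$ be the prime at which they vary. The integral of a nonzero regular form takes each value only finitely often on the $K_\mathfrak p$-points of a residue disk. So the logarithms of the differences of these points span $\Lie J_{K_\mathfrak p}\times\{0\}$. These differences lie in the closure of $J(K)$.
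\end{proof}

To prove the expectation of \cite[\S7.1]{CLXY} at split primes, one must therefore exclude this degeneracy of the Mordell--Weil group. We do not know how to do so. Theorem \ref{thm:A}(a) shows that the bound on rational points does not depend on the answer.

\subsection{The exceptional set}

Theorem \ref{thm:main} retains content when \eqref{eq:hom} fails. For example, suppose that $C$ comes from $\Q$, that $\operatorname{End}(J_{\overline K})=\Z$, and that $C_{\overline K}$ has gonality greater than $d$. On a subvariety occurring in the definition of $\cE_\Pi$, some nontrivial integer combination of the points $j_b(x_\sigma)$ is constant. Differentiating at a general point shows that the canonical images of the $x_\sigma$ are linearly dependent. By Riemann--Roch and the gonality assumption, two of the $x_\sigma$ coincide. Taking $\Pi$ to be all primes above $p$, we see that under \eqref{eq:qc} the theorem covers every point of $Z_u$ whose $d$ coordinates are distinct. These include the rational points that are not defined over a proper subfield of $K$.

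\subsection{The size of the bound}

For fixed $d$, the logarithm of $B$ is polynomial in $g$. The main loss is the growth of the degrees $\beta_j$ in Lemma \ref{lem:induction}, where the $2gd$ abelian integrals are removed one at a time. Over $\Q$ they can be removed together by a linear differential operator, as in \cite{BD19}.

\begin{question}
For fixed $d$ and $\rho$, does Theorem \ref{thm:A} hold with $B$ polynomial in $g$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).
\bibitem{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).
\bibitem{BBBM} J. Balakrishnan, A. Besser, F. Bianchi, J. S. M\"uller, \emph{Explicit quadratic Chabauty over number fields}, Israel J. Math. 243 (2021).
\bibitem{BD19} J. Balakrishnan, N. Dogra, \emph{An effective Chabauty--Kim theorem}, Compos. Math. 155 (2019).
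\bibitem{BD21} J. Balakrishnan, N. Dogra, \emph{Quadratic Chabauty and rational points II: Generalised height functions on Selmer varieties}, Int. Math. Res. Not. (2021).
\bibitem{Ber} V. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).
\bibitem{BMS} A. Besser, J. S. M\"uller, P. Srinivasan, \emph{$p$-adic adelic metrics and quadratic Chabauty I}, arXiv:2112.03873.
\bibitem{Bet23} L. A. Betts, \emph{Weight filtrations on Selmer schemes and the effective Chabauty--Kim method}, Compos. Math. 159 (2023).
\bibitem{Bet25} L. A. Betts, \emph{On a non-abelian analogue of a conjecture of Michael Stoll}, arXiv:2508.19947.
\bibitem{BN} G. Binyamini, D. Novikov, \emph{Multiplicities of Noetherian deformations}, Geom. Funct. Anal. 25 (2015).
\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
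\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.
\bibitem{Bri} M. Brion, \emph{Anti-affine algebraic groups}, J. Algebra 321 (2009).
\bibitem{CP} J. Caro, H. Pasten, \emph{A Chabauty--Coleman bound for surfaces}, Invent. Math. 234 (2023).
\bibitem{Col85} R. Coleman, \emph{Effective Chabauty}, Duke Math. J. 52 (1985).
\bibitem{Col91} R. Coleman, \emph{The universal vectorial bi-extension and $p$-adic heights}, Invent. Math. 103 (1991).
\bibitem{CLXY} P. \v{C}oupek, D. Lilienfeldt, L. X. Xiao, Z. Yao, \emph{Geometric quadratic Chabauty over number fields}, arXiv:2108.05235.
\bibitem{Dog} N. Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, Math. Ann. 389 (2024); arXiv:1903.05032.
\bibitem{DHS} J. Duque-Rosero, S. Hashimoto, P. Spelier, \emph{Geometric quadratic Chabauty and $p$-adic heights}, arXiv:2207.10389.
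\bibitem{EL} B. Edixhoven, G. Lido, \emph{Geometric quadratic Chabauty}, J. Inst. Math. Jussieu 22 (2023).
\bibitem{Gab} A. Gabrielov, \emph{Multiplicities of Pfaffian intersections, and the {\L}ojasiewicz inequality}, Selecta Math. 1 (1995).
\bibitem{Has} D. Hast, \emph{Functional transcendence for the unipotent Albanese map}, Algebra Number Theory 15 (2021).
\bibitem{Kho} A. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.
\bibitem{Lan} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem{LM} G. Lido, L. Mauri, \emph{A multivariate Strassmann theorem}, arXiv:2605.03683.
\bibitem{MM} B. Mazur, W. Messing, \emph{Universal Extensions and One Dimensional Crystalline Cohomology}, Lecture Notes in Math. 370, Springer, 1974.
\bibitem{Sik} S. Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory 7 (2013).
\bibitem{YYZ} J. Yu, X. Yuan, S. Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, arXiv:2602.01820.
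\bibitem{Zeh} S. Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.
\end{thebibliography}

\end{document}
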